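\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathtt{h}}
\newcommand{\cp}{\mathtt{c}}
\newcommand{\uu}{\mathtt{u}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\GL}{\Gamma_{\mathrm{L}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Full spectral stability diagram of hydroelastic Stokes waves}
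\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the whole $L^2(\R)$ spectrum of small periodic hydroelastic waves in finite depth. For every depth, surface tension and bending rigidity, and for all but finitely many wavelengths, we prove that these waves are spectrally stable if and only if their parameters lie in an explicit set $\mathscr S$. This set is strictly smaller than the Benjamin--Feir stable region. We also treat the two kinds of parameters excluded from the known Benjamin--Feir theorem. On the characteristic-collision surface $\fD$, every Stokes wave of small amplitude $\e$ is unstable. The unstable band at the origin has width of order $\e^{2/3}$ and growth rate of order $\e^{4/3}$, with explicit constants. Wilton ripples of high order are unstable. In contrast, at the second-harmonic resonance and in large depth, the slower Wilton ripple is spectrally stable, while the faster one has growth rate of order $\e$. The results include gravity--capillary waves.
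\end{abstract}

\tableofcontents

\section{Introduction}

Water covered by sea ice or by a thin elastic sheet carries waves that are restored by gravity, tension and bending together \cite{To}. The last two forces make short waves fast, so the phase speed need not be monotone in the wavenumber. A periodic wavetrain can then enter resonances that do not exist for gravity waves, and one would like to know which wavetrains are stable.

For gravity waves, the instability found in \cite[Benjamin--Feir]{BF} was proved in \cite[Bridges--Mielke]{BrM} and \cite[Nguyen--Strauss]{NS}. Its spectrum was described in \cite[Berti--Maspero--Ventura]{BMV1,BMV3}. Away from the origin, instability requires a collision of eigenvalues of opposite Krein signature \cite[MacKay--Saffman]{MS}. The resulting isolas were constructed in \cite[Berti--Corsi--Maspero--Ventura]{BCMV}. With surface tension, the modulational index of \cite[Djordjevi\'c--Redekopp]{DR} was justified in \cite{HY,HM,SW}.

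The stability of hydroelastic waves was studied asymptotically and numerically in \cite{TMPV}, and nonlinear instability in deep water was proved in \cite{WY}. Our starting point is the theorem of \cite[Hsiao--Li--Zhang--Zhu]{HLZZ}; see \cite{HLZZ2} for infinite depth. It describes the four eigenvalues closest to the origin through the sign of an index $\mathrm{Ind}$, provided the parameters avoid the Wilton set $\fR$ and a surface $\fD$. It does not cover these two sets, and a negative index gives no information on the rest of the spectrum. This paper addresses both points.

\paragraph{Main results and spectral geometry.}
Gravity and the wavenumber are normalized to one. The depth, surface tension and bending rigidity form a point $\bp=(\h,\kappa,b)$ of $\mathscr R:=\{\h>0,\ \kappa,b\ge0,\ \kappa+b>0\}$. Put
\[
P(k):=1+\kappa k^2+bk^4,\qquad K(k):=k\coth(\h k),\qquad \cp(k):=\sqrt{P(k)/K(k)},\qquad \Omega(k):=|k|\,\cp(k),
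\]
and
\[
c_0:=\cp(1),\quad c_g:=\Omega'(1),\quad \beta:=\tfrac12\Omega''(1),\quad \uu_n:=c_0K(n),\quad r:=c_0^2K(2)-P(2).
\]
A \emph{resonance of order $n\ge1$} is a real zero of
\[
F_n(k):=\Omega(k)+\Omega(n-k)-nc_0 .
\]
The zeros $F_1(0)=F_1(1)=F_2(1)=0$ are called trivial. We use the sets
\begin{gather*}
\fR_n:=\{\cp(n)=c_0\},\qquad \fR:=\bigcup_{n\ge2}\fR_n,\qquad \fD:=\{c_g=\sqrt\h\},\\
\fT:=\{F_1\text{ has a zero in }(0,1)\},\qquad \fQ:=\{\cp(3/2)\le c_0\}.
\end{gather*}
The first three are those of \cite{HLZZ}, and $\fR_2=\{r=0\}$. The sets $\fT$ and $\fQ$ detect three-wave and five-wave resonances. Next let
\begin{gather}
\Gamma_*:=c_0^2(3\coth^2\h-1),\qquad \GL(v):=\uu_1^2-c_0^2+\frac{2\uu_1v}{\h},\notag\\
T_*:=\frac{\Gamma_*^2}{2r}+2P(1)(2-\coth^2\h)-\frac{4\uu_1^2}{\h}-\frac32\kappa-5b,\qquad
\sM:=T_*-\frac{\GL(c_g)^2}{1-c_g^2/\h}.\label{M}
\end{gather}
In the notation of \cite{HLZZ}, $\mathsf e_{22}=-8\beta$ and $\mathsf e_{\rm WB}=\sM/(4\uu_1)$, so $\mathrm{Ind}$ has the sign of $-\beta\sM$. The stable set is
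\begin{equation}\label{S}
\mathscr S:=\{\bp\in\mathscr R\setminus(\fQ\cup\fT\cup\fD):\ \sM>0\}.
\end{equation}
Changing the wavenumber to $\ell$, in the same fluid and under the same cover, replaces $\bp$ by
\[
\bp_\ell:=(\ell\h,\ell^2\kappa,\ell^4b).
\]

Theorem~\ref{main} states that, for \emph{every} $\bp$ and all but \emph{finitely many} $\ell$, small waves are spectrally stable if and only if $\bp_\ell\in\mathscr S$. Outside $\fQ$, the only undecided parameters are those with $\sM=0$. This covers every depth when $12\kappa+57b\ge8$. Theorem~\ref{thmD} describes the four small eigenvalues on $\fD$, where the growth rate $\e^{4/3}$ exceeds the Benjamin--Feir rate $\e^2$. Theorem~\ref{thmW} treats $\fR_2$ and produces stable waves inside $\fQ$. Hence the finite exceptional set cannot be removed in general.

We do not determine this exceptional set. It may contain zeros of $\sM$ and of two coupling coefficients, multiple collisions, and finitely many Wilton wavenumbers. The admissible amplitude depends on the parameters.

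\paragraph{Main analytical ingredients and comparison with earlier work.}
We take the linearized operator from \cite{HLZZ} and reduce it to a scalar self-adjoint pencil. This replaces the block decoupling of \cite{BMV3,HLZZ}, which fails on $\fD$, by a $3\times3$ determinant that is analytic across $\fD$. Convexity shows that outside $\fQ$ only triads can resonate. Inside $\fQ$ we follow a resonance of order two or three as $\ell$ varies, and show that its coupling coefficient is not identically zero. Proving this by analyticity and a shallow-water limit is an idea of \cite{BCMV}. For order three we use instead a pole on $\fR_2$.

For $b=0$, parts of the diagram are known. Sun and Wahl\'en \cite{SW} reduced full stability to modulational stability when $c_0\ge\sqrt\h$, by a Krein signature argument. Hur and Yang \cite{HY} extended the exclusion of resonances of order $\ge2$ to $c_g>c_0$. They also derived indices for orders one and two, including for Wilton ripples, and evaluated them numerically; order three is left open there. The instability of sum triads goes back to \cite{Ha}. The long wave--short wave resonance on $\fD$ was studied through model equations in \cite{DR,Ma}. Wilton ripples were constructed in \cite{RS,AAS}, and their modulations were studied formally in \cite{Jo}. For $b=0$ and infinite depth, \cite{HMPS} analyzes Floquet exponents of order $\e^2$. It finds isolas of size $\e^{7/2}$ on the faster branch, and no small unstable eigenvalue in that window on the slower one. To our knowledge, Theorem~\ref{main}(iii), Theorem~\ref{thmD} and Theorem~\ref{thmW}(a),(c) are new even for $b=0$.

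\section{The full spectrum of hydroelastic waves}

\paragraph{The hydroelastic equations.}
Let $G(\eta)$ be the Dirichlet--Neumann operator of $\{-\h<y<\eta(x)\}$ with impermeable bottom. The equations are
\[
\eta_t=G(\eta)\psi,\qquad \psi_t=-\mathcal V'(\eta)-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)},
\]
where $\mathcal V'$ is the $L^2$-gradient of
\[
\mathcal V(\eta)=\int\Big(\frac{\eta^2}{2}+\kappa\big(\sqrt{1+\eta_x^2}-1\big)+\frac{b\,\eta_{xx}^2}{2(1+\eta_x^2)^{5/2}}\Big)dx .
\]
Its order is $d=4$ if $b>0$, and $d=2$ if $b=0$.

Let $N(\eta)Q:=\chi_y-\eta_x\chi_x$, where $\chi$ is harmonic, equals $Q$ on the surface and vanishes on the bottom. We write $N_\mu=e^{-\im\mu x}Ne^{\im\mu x}$, and similarly for other operators, and $D:=\mu-\im\partial_x$. These act on $2\pi$-periodic functions. Flattening the strip shows, in the standard way, that $N_\mu(\eta):H^{t+1}\to H^t$ is invertible and analytic in $\mu$ and in small $\eta\in H^{10}$, for $0\le t\le8$. Also $N_\mu(0)=K(D)$. If $\chi$ is the stream function of the flow with trace $\psi$, then $NQ=\psi_x$ and $Q_x=-G\psi$. Therefore
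\begin{equation}\label{GN}
G_\mu=DN_\mu^{-1}D .
\end{equation}

\paragraph{Small traveling waves.}
For a wave of speed $c$, \eqref{GN} gives $\psi_x=N(\eta)(c\eta+\text{const})$, where the constant makes the mean vanish. It remains to solve
\begin{equation}\label{steady}
\mathcal V'(\eta)-c\psi_x+\frac{\psi_x^2}{2}-\frac{\eta_x^2(\psi_x-c)^2}{2(1+\eta_x^2)}=0 .
\end{equation}
By a \emph{small wave} we mean an even $2\pi$-periodic solution with $\|\eta\|_{H^{10}}+|c-c_0|$ small and $a:=\hat\eta(1)\ne0$. Its amplitude is $\e:=2a$.

The linearization of \eqref{steady} at $\eta=0$ has symbol $P(j)-c^2K(j)$ for $j\neq0$, and $1$ for $j=0$. By Lemma~\ref{disp} below, its kernel at $c=c_0$ is spanned by $e^{\pm\im x}$, together with $e^{\pm\im nx}$ on $\fR_n$. The Lyapunov--Schmidt method, applied without imposing evenness, expresses $\eta$ as an analytic function of $c$ and of the kernel coefficients $z_j=\hat\eta(j)$. Give $z_j$ the weight $j$. Translation invariance implies the following \emph{weight rule}: the $j$-th Fourier coefficient of a function built from $\eta$ contains only monomials of weight $j$. For an operator, the same holds for the matrix entries that shift the Fourier index by $j$.

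Off $\fR$, the small waves form the analytic Stokes branch of \cite{HLZZ}. There $c=c_0+\cO(a^2)$ is even in $a$, and
\begin{equation}\label{eta2}
\hat\eta(2)=\eta_2a^2+\cO(a^4),\qquad \eta_2=\Gamma_*/(2r);
\end{equation}
see Appendix~\ref{appA}.

\paragraph{Linearization and Bloch--Floquet operators.}
Let $B=(\psi_x-c)\eta_x/(1+\eta_x^2)$ and $V=\psi_x-B\eta_x$, so that $B=(V-c)\eta_x$. In the moving frame and in Alinhac's good unknown, the linearized operator is \cite[Section 2]{HLZZ}
\[
L=\mathcal J\mathcal K,\qquad \mathcal J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
\mathcal K=\begin{bmatrix}A&-(c-V)\partial_x\\ \partial_x\circ(c-V)&G(\eta)\end{bmatrix},\qquad A=\mathcal V''(\eta)+(V-c)B_x .
\]
The conformal change of variables used in \cite{HLZZ} does not alter the spectrum. The operator $L_\mu:H^d\times H^1\to L^2\times L^2$ has compact resolvent, and the $L^2(\R)$ spectrum of $L$ is the union of the spectra of the $L_\mu$. These are $1$-periodic in $\mu$, invariant under $\lambda\mapsto-\bar\lambda$, and conjugated by $\mu\mapsto-\mu$. The wave is \emph{spectrally stable} if they all lie in $\im\R$, and \emph{unstable} otherwise.

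\paragraph{The spectrum at the flat state.}
Write $\lambda=\im\omega$. To the index $j\in\Z$ we attach the \emph{mode}
\[
\xi_j=j+\mu,\qquad w_j=c_0\xi_j-\omega,
\]
and call it \emph{free} if $w_j^2=\Omega(\xi_j)^2$. At $(\eta,c)=(0,c_0)$, the number $\im\omega$ is an eigenvalue exactly when some mode is free. For $\mu=0$, the eigenvalue $0$ has algebraic multiplicity four off $\fR$, and six on $\fR$.

We say that $(\mu,\omega)$ is a \emph{collision} if there are free modes with $w_j<0<w_{j+n}$. In that case $F_n(-\xi_j)=0$. The trivial resonances produce no collision other than $(0,0)$.

Our main results are the following.

\begin{theorem}[Full stability diagram]\label{main}
Let $\bp\in\mathscr R$.
\begin{itemize}
\item[(i)] If $\bp\in\mathscr S$, all sufficiently small waves are spectrally stable.
\item[(ii)] If $\bp$ belongs to $\fT$, to $\fD$, or to $\{\sM<0\}\setminus(\fQ\cup\fD)$, all sufficiently small waves are unstable. They have an eigenvalue with real part of order $|\e|$, $|\e|^{4/3}$ or $\e^2$, respectively.
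\item[(iii)] There is a finite set $\mathcal E(\bp)\subset(0,\infty)$ with the following property. If $\ell\notin\mathcal E(\bp)$ and $\bp_\ell\notin\mathscr S$, all sufficiently small waves with parameters $\bp_\ell$ are unstable. This includes the case $\bp_\ell\in\fR$.
\end{itemize}
\end{theorem}

\begin{theorem}[Benjamin--Feir spectrum on $\fD$]\label{thmD}
Let $\bp\in\fD$. Then $\bp\notin\fR$, $\beta>0$, and
\[
\Lambda:=\frac{\sqrt\h\,\beta\,\GL(\sqrt\h)^2}{8\uu_1}>0 .
\]
There are $\mu_0,\e_0>0$ such that the following holds for $0<\mu<\mu_0$ and $0<\e<\e_0$. One of the four small eigenvalues of $L_\mu$ is purely imaginary and equals $\im\mu\big(c_0+\sqrt\h+\cO(\mu^2+\e^2)\big)$. The other three are $\im\mu(c_0-\sqrt\h+\mathsf A_2-y)$, where
\begin{equation}\label{cubic}
y^3-\mathsf A_1y-\mathsf A_0=0 .
\end{equation}
The $\mathsf A_j$ are real analytic functions of $(\mu^2,\e^2)$ with
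\[
\mathsf A_2=\cO(\mu^2+\e^2),\qquad \mathsf A_1=\beta^2\mu^2+\cO(\mu^4+\e^2),\qquad \mathsf A_0=\Lambda\e^2+\cO\big((\mu^2+\e^2)^2\big).
\]
Two of these eigenvalues have nonzero real part if and only if $\mu<\mu_*(\e)$. As $\e\to0$,
\[
\mu_*(\e)\sim\frac{\sqrt3}{\beta}\Big(\frac{\Lambda\e^2}{2}\Big)^{1/3},\qquad
\max_{0<\mu<\mu_*}\operatorname{Re}\lambda\sim\frac{g_*}{\beta}\,(\Lambda\e^2)^{2/3},
\]
where $g_*^2=(8X-1)(1-2X)/(4X^{2/3})$ and $X=(5+3\sqrt{17})/64$, so that $g_*\approx0.565$.
\end{theorem}

\begin{theorem}[Wilton ripples]\label{thmW}
Let $\bp\in\fR_2$ and $\rho:=(2+2\tanh^2\h)^{-1/2}$. There is an analytic family of waves
\[
\eta=\e(\cos x+\rho\cos2x)+\cO(\e^2),\qquad c=c_0+\frac{\Gamma_*\rho}{4\uu_1}\,\e+\cO(\e^2).
\]
For $\e\neq0$ sufficiently small, the following holds.
\begin{itemize}
\item[(a)] If $\beta\e>0$, there is an eigenvalue with $\operatorname{Re}\lambda\sim|c-c_0|$ at $\mu=|(c-c_0)/\beta|^{1/2}$.
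\item[(b)] If $F_2$ changes sign in $(0,1)$, there is an eigenvalue with real part of order $|\e|$.
\item[(c)] If $\beta>0$, $\Omega'(2)<\sqrt\h$ and $F_2>0$ on $(0,1)$, the waves with $\e<0$ are spectrally stable.
\end{itemize}
There is $\h_0$ such that the hypotheses of (c) hold on all of $\fR_2\cap\{\h\ge\h_0\}$.
\end{theorem}

\begin{remark}
The set $\mathscr S$ is not empty. If $\kappa+b$ is small and fixed, then $c_0>\sqrt\h$ for small $\h$, and
\[
\lim_{\h\to0}\h^2\sM=\frac{9}{3\kappa+5b}-\frac{3}{2(\kappa+5b)}+\cO(1)>0 .
\]
Such parameters lie in $\mathscr S$ by Proposition~\ref{res}(a). On the other hand, $\mathscr S$ is strictly smaller than $\{\mathrm{Ind}<0\}$. Near a point of $\fD$, on the side $c_g>\sqrt\h$, we have $\beta>0$ and $\sM>0$. But there $F_1(k)=(\sqrt\h-c_g)k+\beta k^2+\cO(k^3)$ has a small positive zero, so $\bp\in\fT$.
\end{remark}

\section{Resonances of the Flat State}

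In this section we locate the resonances. As a function of $t=k^2\ge0$,
\begin{equation}\label{K}
K=\frac1\h+\frac2\h\sum_{n\ge1}\frac{t}{t+(n\pi/\h)^2},\qquad\text{so}\qquad K_t>0,\quad K_{tt}<0,\quad K_{ttt}>0 .
\end{equation}
Note also that $\cp(0)=\sqrt\h$ and that $\Omega$ is strictly increasing in $|k|$.

\begin{lemma}\label{disp}
There is $k_*\ge0$, positive exactly when $\kappa<\h^2/3$, such that $\cp'<0$ on $(0,k_*)$ and $\cp'>0$ on $(k_*,\infty)$. If $k>0$ and $k\ge k_*$, then $\Omega''(k)>0$ and
\begin{equation}\label{mid}
\Omega(k+m)+\Omega(k-m)>2\Omega(k)\qquad\text{for all }m\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
At a critical point of $\cp^2=P/K$ in the variable $t$, we have $(\cp^2)_{tt}=(P_{tt}-\cp^2K_{tt})/K>0$. So there is at most one such point. Since $\cp\to\infty$ and $(\cp^2)_t(0)=\h(\kappa-\h^2/3)$, the first claim follows.

Let $p=tP_t/P$ and $q=tK_t/K=\frac12(1-2\h k/\sinh2\h k)\in(0,\frac12)$. Then $k\cp'/\cp=p-q$, and
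\[
k^2\Omega''/\Omega=kp'-kq'+(p-q)(1+p-q).
\]
We have $kp'\ge2p(1-p)$ because $P_{tt}\ge0$, and $kp'\ge0$ because $\log P$ is convex in $\log t$. By \eqref{K}, $kq'<2q(1-q)<\frac12$. For $k\ge k_*$ we have $p\ge q$. If $p\le1$, the right side exceeds $(p-q)(3-p-3q)\ge0$. If $p>1$, it exceeds $-\frac12+\frac34$.

The tangent line to $\Omega$ at $k$ therefore lies below $\Omega$ on $[k_*,\infty)$, strictly except at $k$. On $(-\infty,k_*]$ it lies below the line $k'\mapsto\cp(k_*)k'$, which lies below $\Omega$. This gives \eqref{mid}.
\end{proof}

\begin{proposition}\label{res}
(a) We have $\fR\subset\fQ\subset\{k_*>1,\ 12\kappa+57b<8\}$ and $\fT\cup\fD\subset\{k_*<1\}$. On $\fQ\cup\fT\cup\fD$ we have $c_0<\sqrt\h$.

(b) If $\cp(3/2)\ge c_0$, then $\beta>0$. The only nontrivial resonances are the zeros of $F_1$ in $(0,1)$ and, when $\cp(3/2)=c_0$, the zero $3/2$ of $F_3$.
\end{proposition}

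\begin{proof}
(a) The inclusions $\fR\subset\fQ\subset\{k_*>1\}$ follow from Lemma~\ref{disp}. The bound on $\kappa,b$ follows from $\cp(3/2)^2>\frac23P(3/2)\tanh\h$. For $0<k<1$ we have $F_1(k)=k\cp(k)+(1-k)\cp(1-k)-c_0$. This is positive if $k_*\ge1$, and negative if $c_0\ge\sqrt\h$. Finally, $c_g\le c_0<\sqrt\h$ if $k_*\ge1$, and $c_g>c_0$ if $k_*<1$.

(b) Since $\Omega$ is increasing, $F_1>0$ outside $[0,1]$. The hypothesis gives $k_*<3/2$. For $n\ge3$, \eqref{mid} then yields $F_n(k)\ge n(\cp(n/2)-c_0)\ge0$, with equality only in the stated case.

It remains to prove that $\beta>0$ and $F_2(1+m)>0$ for $m>0$. If $k_*\le1$, this is Lemma~\ref{disp}. So let $k_*>1$. For $m\ge\frac12$ we have $\Omega(1\pm m)\ge c_0(1\pm m)$, and at least one inequality is strict.

For $m<\frac12$, consider $g(t)=P-c_0^2K$. It satisfies $g(1)=0$, $g(\frac94)\ge0$ and $g_{tt}>0>g_{ttt}$. Newton's interpolation formula gives
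\[
g(t)=(t-1)\big[\gamma-(\tfrac94-t)\vartheta(t)\big],\qquad \gamma=\tfrac45g(\tfrac94)\ge0,
\]
where the divided difference $\vartheta(t)=g[1,\frac94,t]$ is decreasing. Hence, for $0<k<\frac32$,
\[
\Omega(k)-c_0k=(1-k)\,\pi(k)\,\zeta(k),\qquad \pi(k):=k(k+1)(\tfrac94-k^2),\qquad
\zeta(k):=\frac{\vartheta(k^2)-\gamma/(\frac94-k^2)}{\sqrt{PK}+c_0K}.
\]
The numerator of $\zeta$ decreases and its denominator increases. Moreover $\zeta>0$ on $(0,1]$, because $\cp'<0$ there. Thus $\zeta(1-m)\ge\max\{\zeta(1),\zeta(1+m)\}$, and
\[
F_2(1+m)\ge m\,\zeta(1-m)\big[\pi(1-m)-\pi(1+m)\big]\ge\zeta(1)\big(\tfrac12m^2+10m^4\big).
\]
Letting $m\to0$ also gives $\beta>0$.
\end{proof}

The phase speed for $\bp_\ell$ is $k\mapsto\ell^{1/2}\cp(\ell k)$. If $\kappa\ge\h^2/3$, the family $\bp_\ell$ never meets $\fQ$. Suppose that $\kappa<\h^2/3$, and let $\varrho>1$. The function $\cp(\varrho\ell)-\cp(\ell)$ is negative for $\ell\le k_*/\varrho$, positive for $\ell\ge k_*$, and has positive derivative in between. So it has a unique zero $\ell_\varrho$, which is simple. As $\varrho\to\infty$, $\ell_\varrho$ decreases to $0$, and $\varrho\ell_\varrho$ tends to the positive root $\bar k>k_*$ of $\cp(\bar k)=\sqrt\h$. Consequently
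\begin{equation}\label{ell}
\bp_\ell\in\fQ\iff\ell\le\ell_{3/2},\qquad \bp_\ell\in\fR_n\iff\ell=\ell_n,\qquad r(\bp_\ell)>0\iff\ell<\ell_2 .
\end{equation}

\section{Perturbative Approach through a Scalar Pencil}

We first show that unstable eigenvalues can only appear near the origin or near a collision.

\begin{lemma}\label{loc}
Consider waves with $(\eta,c)\to(0,c_0)$ and eigenvalues $\lambda_n\notin\im\R$ of $L_{\mu_n}$, where $|\mu_n|\le\frac12$. Along a subsequence $(\mu_n,\lambda_n)\to(\mu,\im\omega)$, where $(\mu,\omega)$ is either $(0,0)$ or a collision.
\end{lemma}

\begin{proof}
Let $Z_n=(u_n,\varphi_n)$ be eigenvectors of norm one in $L^2$. In the identity $(\mathcal K_{\mu_n}Z_n,Z_n)=-\lambda_n(\mathcal JZ_n,Z_n)$, the left side is real and $(\mathcal JZ_n,Z_n)$ is imaginary. So both vanish.

The diagonal entries of $\mathcal K_\mu$ are positive elliptic of orders $d\ge2$ and $1$. The off-diagonal terms are $\cO(\|u\|_{H^{1/2}}\|\varphi\|_{H^{1/2}})$. By G\aa rding's inequality and interpolation, $Z_n$ is bounded in $H^{d/2}\times H^{1/2}$. Along a subsequence, $\mu_n\to\mu$ and $Z_n\to Z=(u,\varphi)\ne0$ in $L^2$.

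Test the eigenvalue equation against a trigonometric polynomial not orthogonal to $Z$. This shows that $\lambda_n$ converges. The limit is an eigenvalue $\im\omega$ of the flat operator, with eigenvector $Z$, and $(\mathcal JZ,Z)=0$. If $(\mu,\omega)\neq(0,0)$, then $Z$ is a sum of free modes with $\xi_j\ne0$ and $\hat\varphi(j)=-\im w_j\hat u(j)/(\xi_j\tanh\h\xi_j)$. The condition $(\mathcal JZ,Z)=0$ becomes
\[
\sum_j\frac{w_j|\hat u(j)|^2}{\xi_j\tanh\h\xi_j}=0 .
\]
Hence the $w_j$ take both signs.
\end{proof}

\paragraph{The pencil.}
Let $\mu\notin\Z$ and $\mathsf s:=c-\omega D^{-1}$. By \eqref{GN}, the first equation of $L_\mu(u,\varphi)=\im\omega(u,\varphi)$ reads $D\varphi=-\im N_\mu(\mathsf s-V)u$. The second then becomes $\cF u=0$, where
\begin{equation}\label{pencil}
\cF(\omega,\mu):=A_\mu-(\mathsf s-V)N_\mu(\mathsf s-V):H^d\to L^2 .
\end{equation}
For real $\omega$, this operator is self-adjoint and bounded below, with compact resolvent. Since $\eta,V,B_x$ are even, its matrix in the basis $e_j=e^{\im jx}$ is then real and symmetric. At the flat state it is diagonal, with entries
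\[
f_j:=P(\xi_j)-\frac{w_j^2}{\xi_j^2}K(\xi_j).
\]
These grow like $|j|^d$ and vanish exactly on the free modes.

Fix $(\omega,\mu)$, and let $J$ be a finite set containing all indices with $f_j=0$. Nearby we can form the \emph{reduced matrix}
\[
S:=\cF_{JJ}-\cF_{JJ^c}(\cF_{J^cJ^c})^{-1}\cF_{J^cJ}.
\]
It is analytic, symmetric, real for real arguments, and obeys the weight rule. Both eliminations use invertible factors that are analytic in $\omega$. So the zeros of $\det S$ give the eigenvalues $\im\omega$ of $L_\mu$, with their algebraic multiplicities.

Put $U_j:=w_jK(\xi_j)/\xi_j$. For $j>l$, let $T_{jl}$ be the coefficient of $z_1^{j-l}$ in $\cF_{jl}$ at $c=c_0$.

\begin{lemma}\label{entries}
For $n=1$, and for $n\geq 2$ on $\fR_n$, the coefficient of $z_n$ in $\cF_{j+n,j}$ at $c=c_0$ is
\begin{equation}\label{Gamma}
\Gamma_{j+n,j}:=\uu_n(U_j+U_{j+n})+U_jU_{j+n}-w_jw_{j+n}-n^2c_0^2 .
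\end{equation}
Off $\fR_2$ we have $T_{20}=\Theta+\eta_2\Gamma_{20}$, where $\Gamma_{20}$ is given by \eqref{Gamma} and
\begin{equation}\label{Theta}
\begin{aligned}
\Theta={}&-K(\xi_1)(\uu_1+U_0)(\uu_1+U_2)+(c_0-K(2)\uu_1)(U_0+U_2)+\uu_1\big(3c_0+\xi_1(w_0+w_2)\big)\\
&+\tfrac12(\xi_2w_2U_0+\xi_0w_0U_2)+\tfrac12\xi_0\xi_2\big(3\kappa+5b(\xi_1^2+2)\big).
\end{aligned}
\end{equation}
The same formula holds after a shift of indices. Off $\fR_2\cup\fR_3$, the coefficient $T_{30}$ is affine in $\eta_2$. Its coefficients are analytic in $\bp$, $\xi_0$, $w_0/\xi_0$ and $w_3/\xi_3$, also across $\fR_2$.
\end{lemma}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\paragraph{The pencil near the origin.}
Substitute $\omega=\mu(c-v)$, with $v$ in a bounded set. The symbol of $\mathsf s$ becomes $(jc+\mu v)/(j+\mu)$ for $j\ne0$, and $v$ for $j=0$. So $\cF$ is analytic in $(v,\mu)$ across $\mu=0$, with $f_0=P(\mu)-v^2K(\mu)$. We record three facts.

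First, the reflection $x\mapsto-x$ gives $\cF_{jl}(v,-\mu)=\cF_{-j,-l}(v,\mu)$. Put $\phi_j^\pm=(e_j\pm e_{-j})/\sqrt2$. Then the entries between two vectors of the same parity are even in $\mu$, and the others are odd.

Second,
\begin{equation}\label{kernel}
\cF\eta_x=0\qquad\text{at }\mu=0,\text{ for every }v .
\end{equation}
Indeed, translation invariance gives $L(\eta_x,V)=0$. By \eqref{GN} and parity, this means $NB=-V_x$ and $A\eta_x=(c-V)V_x$. On odd functions $\mathsf s$ acts as $c$, and $(c-V)\eta_x=-B$. This proves \eqref{kernel}.

Third, if $j\geq1$ and $\cp(j)=c_0$, then
\begin{equation}\label{norm}
f_{\pm j}=\nu_{\pm j}\big(\Omega(j\pm\mu)-jc_0\mp\mu v\big),\qquad \nu_{\pm j}:=\frac{K(j\pm\mu)}{(j\pm\mu)^2}\big(\Omega(j\pm\mu)+jc_0\pm\mu v\big).
\end{equation}
At $\mu=0$ we have $\nu_{\pm j}=2\uu_j/j$. Near the origin we always divide the rows and columns $\pm j$ of $S$ by $\nu_{\pm j}^{1/2}$. This preserves the parity properties and, for real $v$, the number of negative eigenvalues.

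\section{Matrix Representation near the Origin}

Let $\bp\notin\fR$ and $J=\{-1,0,1\}$. We write $S$ in the basis $(\phi_1^+,\phi_1^-,e_0)$, with indices $+,-,0$. By \eqref{kernel}, $S_{--}$ vanishes at $\mu=0$. Divide the row and the column of $\phi_1^-$ by $\mu$. The resulting matrix $\widetilde S$ is analytic and even in $\mu$. By the weight rule, its determinant is even in $a$.

At $a=0$, \eqref{norm} gives $\widetilde S_{00}=f_0$, $\widetilde S_{\pm0}=0$, and
\[
\widetilde S_{++}=\mu^2\beta_\mu,\qquad \widetilde S_{--}=\beta_\mu,\qquad \widetilde S_{+-}=\gamma_\mu-v,
\]
where
\[
\beta_\mu:=\frac{F_2(1+\mu)}{2\mu^2}=\beta+\cO(\mu^2),\qquad \gamma_\mu:=\frac{\Omega(1+\mu)-\Omega(1-\mu)}{2\mu}=c_g+\cO(\mu^2).
\]

At $\mu=0$, the modes $\pm1$ have $w=\pm c_0$ and $U=\uu_1$, while the mode $0$ has $w=0$ and $U=v/\h$. Lemma~\ref{entries} gives $\Gamma_{10}=\GL(v)$, $\Gamma_{1,-1}=\Gamma_*$ and
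\[
T_{1,-1}=\frac{\Gamma_*^2}{2r}-\frac{4\uu_1^2}{\h}+6c_0\uu_1-2K(2)\uu_1^2-\frac32\kappa-5b=T_* .
\]
Here we used $c_0\uu_1=P(1)$ and $K(2)=\coth\h+\tanh\h$. Since $S_{--}=0$, we have $S_{++}=2S_{1,-1}$. Therefore, at $\mu=0$,
\[
\widetilde S_{++}=\frac{a^2T_*}{\uu_1}+\cO(a^4),\qquad \widetilde S_{+0}=\frac{a\,\GL(v)}{\sqrt{\uu_1}}+\cO(a^3),\qquad \widetilde S_{-0}=\cO(a),\qquad \widetilde S_{+-}=c_g-v+\cO(a^2).
\]
Expanding the determinant, we obtain the following formula. It needs no assumption on $\fD$.

\begin{lemma}\label{det}
For $\bp\notin\fR$, the four small eigenvalues of $L_\mu$, $\mu\neq0$, are $\im\mu(c-v)$, where $v$ runs over the four bounded zeros of
\[
\Delta:=-\det\widetilde S=\big(P(\mu)-v^2K(\mu)\big)\big[(v-\gamma_\mu)^2-\mu^2\beta_\mu^2\big]+\e^2H(v,\mu^2,\e^2).
\]
The function $H$ is real analytic, and
\[
H(c_g,0,0)=\frac{\beta}{4\uu_1}\Big[\GL(c_g)^2-\Big(1-\frac{c_g^2}{\h}\Big)T_*\Big].
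\]
\end{lemma}

Indeed, $\Delta=(1-v^2/\h)(v-c_g)^2$ at $\mu=\e=0$. The four nearby zeros exhaust the small eigenvalues, because total algebraic multiplicity is conserved under perturbation \cite{Ka}.

\paragraph{Away from $\fD$.}
The zeros near $\pm\sqrt\h$ are simple, hence real. By the Weierstrass preparation theorem, the other two solve $(v-\bar v)^2=\mathsf d(\mu^2,\e^2)$, where $\bar v$ and $\mathsf d$ are real analytic and
\begin{equation}\label{disc}
\mathsf d=\beta^2\mu^2+\frac{\beta\sM}{4\uu_1}\,\e^2+\cO\big((\mu^2+\e^2)^2\big).
\end{equation}
This recovers the Benjamin--Feir discriminant of \cite{HLZZ}. If $\beta\sM>0$, all small eigenvalues are purely imaginary. If $\beta\sM<0$, there is one with real part of order $\e^2$, at $\mu$ of order $\e$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Proposition~\ref{res} gives $\bp\notin\fR$ and $\beta>0$. Also $\GL(\sqrt\h)>0$, since $\uu_1>c_0$. The zero of $\Delta$ near $-\sqrt\h$ is simple, hence real.

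At $\mu=\e=0$ we have $\Delta=-\h^{-1}(v+\sqrt\h)(v-\sqrt\h)^3$. So near $v=\sqrt\h$, $\Delta$ is a unit times a monic cubic in $v-\sqrt\h$. The coefficients of the cubic are real analytic in $(\mu^2,\e^2)$, and the unit equals $-2/\sqrt\h$ at the base point. At $\e=0$ the roots are $\pm\beta\mu+\cO(\mu^2)$ and $\cp(\mu)-\sqrt\h=\cO(\mu^2)$. At $\mu=0$ the constant term is $-\Lambda\e^2+\cO(\e^4)$, by Lemma~\ref{det}. Removing the quadratic term by a real shift gives \eqref{cubic} with the stated expansions.

With $Y=\mu^2$ and $E=\e^2$, the discriminant is
\[
4\mathsf A_1^3-27\mathsf A_0^2=4\beta^6Y^3-27\Lambda^2E^2+\cO(Y^4+Y^2E+YE^2+E^3).
\]
The remainder is $o(Y^3+E^2)$. So the discriminant changes sign, and it can vanish only where $4\beta^6Y^3\sim27\Lambda^2E^2$. There its $Y$-derivative is $12\beta^6Y^2(1+o(1))>0$. This gives a unique threshold $\mu_*$, with the stated asymptotics.

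Finally set $\beta\mu=t(\Lambda\e^2)^{1/3}$ and $y=z(\Lambda\e^2)^{1/3}$. For bounded $t$, \eqref{cubic} converges uniformly to $z^3-t^2z-1=0$, and $\operatorname{Re}\lambda=\beta^{-1}(\Lambda\e^2)^{2/3}\,t\operatorname{Im}z$. Write the roots as $2x$ and $-x\pm\im x'$. Then $2x(x^2+x'^2)=1$ and $t^2=3x^2-x'^2$. With $X=x^3\in(\frac18,\frac12)$, this yields
\[
t^2x'^2=\frac{(8X-1)(1-2X)}{4X^{2/3}} .
\]
The maximum is attained where $32X^2-5X-1=0$.
\end{proof}

\section{Isolas and Proof of the Main Result}

Let $k\notin\Z$ be a resonance of order $n$. It defines the collision $\mu=-k$, $\omega=\Omega(k)-c_0k$, at which
\[
\xi_j=j-k,\qquad w_j=jc_0-\Omega(k).
\]
The modes $0$ and $n$ are free, with $w_0<0<w_n$. Let $J$ be the set of all free indices. A third free mode would form, with one of these two, a non-integer resonance of another order. Hence
\begin{equation}\label{double}
J=\{0,n\}\quad\text{if all non-integer resonances have order }n .
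\end{equation}

\begin{lemma}\label{isola}
Consider waves tending to the flat state. Suppose that, as the wave tends to that state and $(\mu,\omega)$ tends to the collision, $S_{n0}=\varsigma(1+o(1))$ and all other entries below the diagonal are $o(\varsigma)$. Here $\varsigma\ne0$ is real and depends only on the wave. Suppose also that $F_n$ changes sign at $k$, or that $n=1$, $\bp\notin\fR$ and $\varsigma$ is of order $a$. Then there is an eigenvalue with
\[
\operatorname{Re}\lambda\sim\frac{|\varsigma|}{2}\Big|\frac{\xi_0\xi_n}{U_0U_n}\Big|^{1/2}.
\]
\end{lemma}

\begin{proof}
For $j\in J$, the derivative $\alpha_j:=\partial_\omega f_j=2U_j/\xi_j$ is nonzero and has the sign of $w_j$. So $S_{jj}=(\alpha_j+o(1))(\omega-\omega_j)$, where $\omega_j$ is real and depends continuously on $\mu$ and on the wave. At the flat state, $\omega_0-\omega_n=F_n(-\mu)$. If $F_n$ changes sign, we can choose $\mu\to-k$ such that $\omega_0=\omega_n$. In the other case we take $\mu=-k$, and then $\omega_0-\omega_1=\cO(a^2)=o(\varsigma)$ by the weight rule.

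Put $\omega=\omega_0+\varsigma z$, with $z$ in a compact subset of $\mathbb C\setminus\R$. Then $|S_{jj}|\gtrsim|\varsigma|$ for every $j\in J$. Eliminating the indices other than $0$ and $n$ therefore changes the remaining block by $o(\varsigma)$. The determinant of that block, divided by $\varsigma^2$, converges to $\alpha_0\alpha_nz^2-1$. Since $\alpha_0\alpha_n<0$, Hurwitz's theorem gives the claim.
\end{proof}

Let $\bp\notin\fR$, and suppose that no index strictly between $0$ and $n$ is free. By the weight rule, $S_{n0}=a^n(\cM_n+o(1))$. In the Neumann series for $S$, only increasing chains of indices contribute to $\cM_n$. Thus
\begin{equation}\label{Mn}
\cM_1=\Gamma_{10},\qquad \cM_2=T_{20}-\frac{\Gamma_{21}\Gamma_{10}}{f_1},\qquad
\cM_3=T_{30}-\frac{T_{31}\Gamma_{10}}{f_1}-\frac{\Gamma_{32}}{f_2}\Big(T_{20}-\frac{\Gamma_{21}\Gamma_{10}}{f_1}\Big).
\end{equation}

\paragraph{Triads.}
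If $0<k<n$, then $U_0>|w_0|$, $U_n>w_n$, $\uu_n>nc_0$ and $|w_0|+w_n=nc_0$. So \eqref{Gamma} gives
\begin{equation}\label{pos}
\Gamma_{n0}>2|w_0|w_n>0 .
\end{equation}
For $\bp\in\fT$, Proposition~\ref{res} and \eqref{double} give $\bp\notin\fR$ and $J=\{0,1\}$. Lemma~\ref{isola} then yields an eigenvalue with real part of order $|\e|$.

In the next two propositions we fix $\bp$ with $\kappa<\h^2/3$ and use \eqref{ell}. Unless stated otherwise, all quantities refer to $\bp_\ell$.

\begin{proposition}[Order three]\label{three}
For all but finitely many $\ell\in[\ell_2,\ell_{3/2}]$, small waves have an eigenvalue with real part of order $|\e|^3$.
\end{proposition}

\begin{proof}
For $\ell_2\le\ell<\ell_{3/2}$ we have $F_3(1)\ge0>F_3(\frac32)$, so $F_3$ has a zero $k\in[1,\frac32)$. At any such zero $\cp(k)\le c_0$, hence $\cp(3-k)\ge c_0$. This forces $3-k>k_*$ and $\Omega'(3-k)>c_0$. If $k\le k_*$, then $\Omega'(k)\le\cp(k)\le c_0$. If $k>k_*$, then $\Omega'(k)<\Omega'(3-k)$ by convexity. In both cases $F_3'(k)<0$.

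The zero $k(\ell)$ is therefore unique, simple and analytic, and $k(\ell_2)=1$. By Proposition~\ref{res}(b), $k(\ell)\to\frac32$ as $\ell\to\ell_{3/2}$. At that endpoint $\partial_\ell F_3\ne0$, so $k$ is an analytic local parameter. Thus $(\ell,k)$ describes a compact analytic arc.

Each $f_j$ is analytic on the arc. For $f_1$ at $k=1$ this holds because $w_1/\xi_1=(\Omega(k)-c_0)/(k-1)$. Only finitely many $f_j$ can vanish on the arc. At $\ell_{3/2}$, Proposition~\ref{res} and \eqref{double} give $f_j\neq0$ for $j\ne0,3$. Hence $J=\{0,3\}$ except at finitely many points, and $\cM_3$ is meromorphic on the arc.

Now let $\ell\downarrow\ell_2$. Then $r\to0$, and the modes $0,2,3$ tend to $(-1,-c_0)$, $(1,c_0)$, $(2,2c_0)$. So $f_2\to0$, while $\Gamma_{32}$ and $\Gamma_{20}$ tend to $\Gamma_*$. Also $f_1\to1-c_g^2/\h$, which is positive because $0<c_g<c_0<\sqrt\h$ on $\fR_2$. By Lemma~\ref{entries}, $rT_{20}\to\Gamma_*^2/2$, while $rT_{30}$ and $rT_{31}$ stay bounded. Now \eqref{Mn} gives
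\[
rf_2\,\cM_3\longrightarrow-\tfrac12\Gamma_*^3\ne0 .
\]
Hence $\cM_3$ has finitely many zeros. For $\ell>\ell_2$ we have $\bp_\ell\notin\fR$, and Lemma~\ref{isola} applies.
\end{proof}

\begin{proposition}[Order two]\label{two}
For all but finitely many $\ell\in(0,\ell_2)$, small waves have an eigenvalue with real part of order $\e^2$.
\end{proposition}

\begin{proof}
Since $\Omega(2)<2c_0$, the equation $m\cp(m)+\Omega(2+m)=2c_0$ has a unique root $m\in(0,1)$. It is simple, and it is analytic in $\ell\in(0,\ell_2]$, with $m(\ell_2)=0$. We use the resonance $k=-m$, at which $F_2$ changes sign.

The functions $f_{-2},f_{-1},f_1,f_3,f_4$ are analytic on $(0,\ell_2]$. By Appendix~\ref{appB}, they do not vanish for small $\ell$, and neither does the meromorphic function $\cM_2$. After discarding finitely many $\ell$, all six are nonzero.

Let $W(\xi):=\Omega(\xi)-c_0\xi$ and $\theta:=\Omega(m)+c_0m>0$. On $[1,k_*]$ we have $W'<0$, and on $[k_*,\infty)$ the function $W$ is strictly convex. So on $[1,\infty)$ it first decreases and then increases, and it vanishes at $1$ and at one point $\varrho>2$. An index $j\ge1$ is free exactly when $W(j+m)=-\theta$. An index $j\le-2$ is free exactly when $W(|j|-m)=\theta$. Thus, besides $0$ and $2$, the set $J$ contains at most one index $j\ge5$ and at most one index $j\le-3$. If $\bp_\ell\notin\fR$, the off-diagonal entries involving these indices are $\cO(a^3)$. Lemma~\ref{isola} applies with $\varsigma=a^2\cM_2$.

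It remains to treat $\ell=\ell_n$, that is $\varrho=n$, for large $n$. As $n\to\infty$ we have $m\to0$ and $\theta/c_0\to0$. Moreover $n\ell_n\to\bar k$, so $W'(n-1)/c_0$ tends to the value of $\Omega'(\bar k)/\sqrt\h-1$ for $\bp$, which is positive. By convexity, $W'/c_0$ is bounded below by a positive constant on $[n-1,\infty)$. The second root of $W=-\theta$ thus lies in $(n-\frac12,n)$, and the root of $W=\theta$ lies in $(n,n+\frac12)$. Since $0<m<\frac12$, neither gives a free mode. So $J=\{0,2\}$.

For $n\ge4$, every monomial of weight $2$ in $z_{\pm1},z_{\pm n}$ has degree at least two in $z_{\pm1}$. The only one of total degree two is $z_1^2$. Hence $S_{20}=a^2(\cM_2+o(1))$ for every small wave, whatever the ratio $z_n/a$. Lemma~\ref{isola} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Proposition~\ref{res}, $\bp\notin\fR$, $\beta>0$, and $(0,0)$ is the only collision. If arbitrarily small waves were unstable, Lemma~\ref{loc} would give unstable eigenvalues with $(\mu,\lambda)\to(0,0)$. By continuity in $\mu$ we may assume $\mu\ne0$. This contradicts \eqref{disc}, since $\beta\sM>0$.

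(ii) The three cases follow from \eqref{pos} and Lemma~\ref{isola}, from Theorem~\ref{thmD}, and from \eqref{disc} with $\beta>0$. The sign of $\e$ is immaterial, as it is reversed by the translation $x\mapsto x+\pi$.

(iii) For $\bp_\ell\in\fQ$ we use Propositions~\ref{three} and \ref{two}. For $\bp_\ell\notin\fQ$, parts (i) and (ii) leave only the case $\sM(\bp_\ell)=0$. Formula \eqref{M} involves square roots only through $c_0^2$, $c_g^2$ and $c_0c_g$. So $\sM(\bp_\ell)$ is meromorphic in $\ell\in[0,\infty)$. As $\ell\to\infty$, it is asymptotic to $-\frac{22}{7}b\ell^4$ if $b>0$, and to $-\frac12\kappa\ell^2$ if $b=0$. Hence it has finitely many zeros.
\end{proof}

\begin{remark}
Let $\bp\notin\fQ\cup\fT\cup\fD$ and $\sM=0$. Since $\mathsf d$ increases with $\mu^2$, the same proof shows that a small wave is stable exactly when $\mathsf d(0,\e^2)\ge0$. We have not computed the next Taylor coefficient of this function.
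\end{remark}

\section{Wilton Ripples}

In this section we prove Theorem~\ref{thmW}. Let $\bp\in\fR_2$ and $v_j:=\Omega'(j)$. By Lemma~\ref{disp},
\[
1<k_*<2,\qquad 0<v_1<c_0<v_2,\qquad c_0<\sqrt\h,\qquad \Omega''(2)>0,\qquad \cp(n)>c_0\quad(n\ge3).
\]

\paragraph{Existence.}
By the weight rule, the first bifurcation equation is divisible by $a$. Put $\hat\eta(2)=a\rho$ and $c=c_0+ac_1$. By Appendix~\ref{appA}, the two equations become, after division by $a^2$,
\[
-2\uu_1c_1+\Gamma_*\rho=\cO(a),\qquad -2\uu_2c_1\rho+\tfrac12\Gamma_*=\cO(a).
\]
At $a=0$ they have the nondegenerate solution $\rho=(\uu_1/2\uu_2)^{1/2}$, $c_1=\Gamma_*\rho/(2\uu_1)$. Since $\uu_2/\uu_1=1+\tanh^2\h$, the implicit function theorem gives the stated family. We parametrize it by $\tau:=c_0-c$, which has the sign of $-\e$.

\paragraph{Away from the origin.}
The function $W(k)=\Omega(k)-c_0k$ vanishes at $0,1,2$, is negative on $(1,2)$, and is positive elsewhere. Also $F_n(k)=W(k)+W(n-k)$. Hence $F_1$ vanishes only at $0$ and $1$, $F_2$ only in $[0,2]$, and $F_3$ only at $1$ and $2$. For $n\ge4$, \eqref{mid} shows that the only zero is $F_4(2)=0$.

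So every collision other than $(0,0)$ comes from a zero of $F_2$ in $(0,1)$, or from its mirror image in $(1,2)$. At such a zero $J=\{0,2\}$ by \eqref{double}, and $S_{20}=a\rho(\Gamma_{20}+o(1))$. Now \eqref{pos} and Lemma~\ref{isola} prove (b).

\paragraph{The reduced matrix.}
For $v$ away from $\pm\sqrt\h$, take $J=\{\pm1,\pm2\}$. At $\mu=0$ and to first order in $\tau$, the normalized diagonal entries are $S_{\pm j,\pm j}=j\tau$. By \eqref{Gamma},
\[
S_{1,-1}=\frac{a\rho\,\Gamma_*}{2\uu_1}=-\tau,\qquad S_{21}=S_{-2,-1}=\frac{a\Gamma_*}{\sqrt{2\uu_1\uu_2}}=-2\tau
\]
to the same order, and the remaining entries vanish. In the basis $(\phi_1^+,\phi_2^+,\phi_1^-,\phi_2^-)$ we therefore have
\begin{equation}\label{Wmat}
\begin{gathered}
S=\begin{pmatrix}S^+&\mu C\\ \mu C^{\top}&S^-\end{pmatrix},\qquad C=\operatorname{diag}(y_1,y_2)+\cO(|\tau|+\mu^2),\qquad y_j:=v_j-v,\\
S^+=\tau\begin{pmatrix}0&-2\\-2&2\end{pmatrix}+\mu^2E+\mathcal R,\qquad S^-=\tau\begin{pmatrix}2&-2\\-2&2\end{pmatrix}+\mu^2E+\mathcal R .
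\end{gathered}
\end{equation}
Here $E=\operatorname{diag}(\beta,\frac12\Omega''(2))$, and each $\mathcal R$ is $\cO(\tau^2+|\tau|\mu^2+\mu^4)$. The entries coupling $j=1$ with $j=2$ vanish at $\tau=0$.

Suppose that $\tau=o(\mu)$ and that $v$ is near $v_1$. The block of $\phi_2^\pm$ has diagonal entries $2\tau+\cO(\tau^2+\mu^2)$ and off-diagonal entries $\mu(y_2+o(1))$. Its determinant is $-\mu^2y_2^2(1+o(1))$. The vector $\phi_1^\pm$ is coupled to $\phi_2^\pm$ by $-2\tau(1+o(1))$, and to $\phi_2^\mp$ by $\cO(\mu\tau)$. Eliminating the block leaves a $2\times2$ matrix $\Sigma$ with
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma_{++}=\beta\mu^2+\frac{8\tau^3}{\mu^2y_2^2}(1+o(1))+o(\mu^2),\qquad \Sigma_{--}=2\tau+\beta\mu^2+o(|\tau|+\mu^2),\\
\Sigma_{+-}=\mu\big(y_1+\cO(|\tau|+\mu^2+\tau^2/\mu^2)\big).
\end{gathered}
\end{equation}

\begin{proof}[Proof of (a)]
Here $\beta\tau<0$. Take $\mu^2=-\tau/\beta$ and $v=v_1+\mu z$. By \eqref{Sigma}, $\mu^{-4}\det\Sigma\to-\beta^2-z^2$, locally uniformly in $z\in\mathbb C$. So there are zeros $z=\pm\im\beta+o(1)$. They give $|\operatorname{Re}\lambda|\sim\mu^2|\beta|=|\tau|$.
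\end{proof}

\begin{proof}[Proof of (c)]
Now $\tau>0$, and $(0,0)$ is the only collision. By Lemma~\ref{loc}, it suffices to show that the six small eigenvalues are purely imaginary along any sequence $\tau,\mu\to0^+$. We may assume that $\mu/\tau\to t\in[0,\infty]$. We count real zeros of the pencil through changes of its Morse index $\iota$, the number of its negative eigenvalues; compare \cite{KM}.

Fix a small $\omega_*>0$ such that $0$ is the only eigenvalue of the flat operator $L_0$ in $|\lambda|\le\omega_*$. At $\omega=\pm\omega_*$, consider the form of $\cF$ on the vectors $\mu e_0,e_{\mp1},e_{\mp2}$. It converges to $\operatorname{diag}(-\omega_*^2/\h,f_{\mp1},f_{\mp2})$, which is negative definite. Hence
\begin{equation}\label{ends}
\iota\ge3\qquad\text{at }\omega=\pm\omega_* .
\end{equation}
For $v$ in a compact subset of $(-\sqrt\h,\sqrt\h)$, the eliminated block $\cF_{J^cJ^c}$ is positive. So $\iota$ equals the index of $S$. We claim that there are $v'<v''<v_2$, in such a subset, with
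\begin{equation}\label{121}
S\text{ invertible and }\iota=1,\ 2,\ 1\qquad\text{at }v=v',\ v'',\ v_2 .
\end{equation}

\emph{Case $t=\infty$.} At $v''=(v_1+v_2)/2$, the matrix $S/\mu$ converges to an invertible block off-diagonal matrix, so $\iota=2$. At $v_2$, the block of $\phi_1^\pm$ has index one and inverse $\cO(1/\mu)$. Its Schur complement is
\[
\big(2\tau+\tfrac12\Omega''(2)\mu^2\big)\mathrm{Id}+\cO(\tau^2/\mu+\mu\tau+\mu^4)>0,
\]
so $\iota=1$. Finally, \eqref{Sigma} and the intermediate value theorem give $v'\to v_1$ with $\Sigma_{+-}=0$. There $\Sigma>0$, because $\beta,\tau>0$. The eliminated block has index one, so $\iota=1$.

\emph{Case $t<\infty$.} By \eqref{kernel} and \eqref{Wmat}, the matrix $S^-$ at $\mu=0$ has an exact null vector $\mathbf n=\phi_1^-+\phi_2^-+\cO(\tau)$. As $S^-$ is even in $\mu$, we get $S^-\mathbf n=\cO(\mu^2)$. In the basis $(\phi_1^+,\phi_2^+,\frac\tau\mu\mathbf n,\phi_2^-)$, the form $S/\tau$ therefore converges to
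\[
\begin{pmatrix}0&-2&y_1&0\\-2&2&y_2&ty_2\\ y_1&y_2&0&0\\0&ty_2&0&2\end{pmatrix}.
\]
Eliminate the last row and column, and evaluate the upper $2\times2$ block on $(y_2,-y_1)$. The value is
\[
Z(v)=y_1\big(4y_2+2y_1-\tfrac12t^2y_1y_2^2\big).
\]
The limit matrix is invertible with index one if $Z>0$, and with index two if $Z<0$. We have $Z(v_2)=2y_1^2>0$. For small $\delta>0$, also $Z(v_1-\delta)>0>Z(v_1+\delta)$. This proves \eqref{121}.

The eigenvalues of $\cF$ depend continuously on the real variable $\omega=\mu(c-v)$. By \eqref{ends} and \eqref{121}, $\iota$ varies by at least $2+1+1+2=6$ on $[-\omega_*,\omega_*]$. So the dimensions of the kernels of $\cF$ on this interval add up to at least six. These kernels account for all six small eigenvalues of $L_\mu$, which are therefore purely imaginary.
\end{proof}

The last assertion of Theorem~\ref{thmW} is proved in Appendix~\ref{appC}.

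\appendix

\section{Expansion of the Waves and of the Pencil}\label{appA}

Apply $N(\eta)$ to the trace of $e^{\im\xi x}\sinh(\xi(y+\h))$ and compare powers of $\eta$, as in \cite{CS}. With $K=K(D)$, this gives $N=K+N^{(1)}+N^{(2)}+\cO(\eta^3)$, where
\[
N^{(1)}=D\eta D-K\eta K,\qquad N^{(2)}=K\eta K\eta K-\tfrac12\big(D^2\eta^2K+K\eta^2D^2\big).
\]
For $\eta$ of zero mean, the quadratic part of \eqref{steady} is $c^2\big[-N^{(1)}\eta+\frac12(K\eta)^2-\frac12\eta_x^2\big]$, up to a constant. At $c=c_0$ it contributes $\frac12\Gamma_*\hat\eta(1)^2$ to the second harmonic and $\Gamma_*\hat\eta(2)\hat\eta(-1)$ to the first, because
\[
c_0^2\big(K(1)^2+2K(1)K(2)-3\big)=\Gamma_* .
\]
This gives \eqref{eta2} and the bifurcation equations on $\fR_2$.

\begin{proof}[Proof of Lemma~\ref{entries}]
A term $z_ne^{\im nx}$ in $\eta$ contributes $\uu_nz_ne^{\im nx}$ to $V$ and $-n^2c_0^2z_ne^{\im nx}$ to $(V-c)B_x$. The operator $\mathcal V''$ has no linear term in $\eta$. The entry of $-\mathsf sN^{(1)}\mathsf s$ is $U_jU_{j+n}-w_jw_{j+n}$. Inserting these in \eqref{pencil} gives \eqref{Gamma}.

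To find $T_{20}$, set $z_{-1}=0$ and $\eta=z_1e^{\im x}+\eta_2z_1^2e^{2\im x}+\cdots$. The coefficients of $z_1^2e^{2\im x}$ in $V$ and in $(V-c)B_x$ are
\[
\uu_2\eta_2+c_0-K(2)\uu_1\qquad\text{and}\qquad-4c_0^2\eta_2+3c_0\uu_1 .
\]
The terms containing $\eta_2$ add up to $\eta_2\Gamma_{20}$. The others are:
\begin{align*}
(V-c)B_x&:\quad 3c_0\uu_1,\\
-\mathsf sN^{(2)}\mathsf s&:\quad -K(\xi_1)U_0U_2+\tfrac12(\xi_2w_2U_0+\xi_0w_0U_2),\\
VK\mathsf s+\mathsf sKV&:\quad (c_0-K(2)\uu_1)(U_0+U_2),\\
VN^{(1)}\mathsf s+\mathsf sN^{(1)}V&:\quad \uu_1\big[\xi_1(w_0+w_2)-K(\xi_1)(U_0+U_2)\big],\\
-VKV&:\quad -\uu_1^2K(\xi_1),\\
\mathcal V''&:\quad \tfrac12\xi_0\xi_2\big(3\kappa+5b(\xi_1^2+2)\big).
\end{align*}
The last line comes from the quartic part $-\int(\frac\kappa8\eta_x^4+\frac{5b}4\eta_x^2\eta_{xx}^2)\,dx$ of $\mathcal V$. The sum is \eqref{Theta}.

At third order, $\eta_2$ can occur only through the product $z_1\cdot\eta_2z_1^2$, or through the third harmonic of $\eta$. The latter is an affine function of $\eta_2$ divided by $P(3)-c_0^2K(3)$, which does not vanish near $\fR_2$. The multiplier $\mathsf s$ acts only on the first and last modes. This proves the claim on $T_{30}$.
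\end{proof}

\section{Shallow-Water Limit of the Quartet Coefficient}\label{appB}

We work with $\bp_\ell$ as $\ell\to0$ and write $\h$ for its depth. Put $\delta=\h^2$. The number $\alpha:=\frac16-\frac{\kappa}{2\h^2}>0$ does not depend on $\ell$, and $b=\cO(\delta^2)$. Divide $\cp,\Omega,w$ by $\sqrt\h$. Multiply $K$ by $\h$, $U$ and $\uu$ by $\sqrt\h$, and $\Gamma$ by $\h$. In these units, for bounded $\xi$,
\[
K(\xi)=1+\tfrac13\delta\xi^2+\cO(\delta^2),\qquad \cp(\xi)=1-\alpha\delta\xi^2+\cO(\delta^2),
\]
and the last two terms of \eqref{Gamma} acquire a factor $\delta$. Below, $\doteq$ means equality up to a factor $1+\cO(\delta^2)$.

The equation $\Omega(m)+\Omega(2+m)=2c_0$ gives
\[
m=3\alpha\delta+\cO(\delta^2),\qquad c_0-\cp(2)\doteq m(1-6\alpha\delta).
\]
For fixed $j\ne0$ we have $w_j/\xi_j=1-\alpha\delta-2m/j+\cO(\delta^2)$. Hence
\[
f_j=-2\alpha\delta\,\frac{(j-2)(j^2+2j+3)}{j}+\cO(\delta^2),
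\]
which is nonzero for $j\ne2$ and small $\delta$.

The two denominators in $\cM_2$ are
\begin{align*}
2r&=2K(2)(c_0-\cp(2))(c_0+\cp(2))\doteq4m\big[1+(\tfrac43-\tfrac{17}2\alpha)\delta\big],\\
f_1&=\frac{K(1+m)}{(1+m)^2}\big(\Omega(1+m)-c_0+\Omega(m)\big)\big(\Omega(1+m)+c_0-\Omega(m)\big)\\
&\doteq\big[1+(\tfrac13-6\alpha)\delta\big]\cdot2m(1-\tfrac32\alpha\delta)\cdot2(1-\alpha\delta)\doteq4m\big[1+(\tfrac13-\tfrac{17}2\alpha)\delta\big].
\end{align*}
The velocities are
\begin{gather*}
\uu_1\doteq1+(\tfrac13-\alpha)\delta,\qquad \uu_2\doteq1+(\tfrac43-\alpha)\delta,\\
U_0\doteq-1,\qquad U_1\doteq1+(\tfrac13-7\alpha)\delta,\qquad U_2\doteq1+(\tfrac43-4\alpha)\delta .
\end{gather*}
Therefore
\[
\Gamma_*\doteq3+(1-6\alpha)\delta,\qquad \Gamma_{20}\doteq-1-4\delta,\qquad \Gamma_{10}\doteq-1-\delta,\qquad \Gamma_{21}\doteq3+(1-24\alpha)\delta .
\]
Since $\uu_1+U_0$ and $U_0+U_2$ are $\cO(\delta)$, formula \eqref{Theta} gives $\h^2\Theta=\cO(\delta)$. By \eqref{Mn},
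\[
\h^2\cM_2=-\frac3{4m}\big[1+(3+\tfrac{13}2\alpha)\delta\big]+\frac3{4m}\big[1+(1+\tfrac12\alpha)\delta\big]+\cO(\delta)
\longrightarrow-\frac{1+3\alpha}{2\alpha}\neq0 .
\]

\section{Wilton Ripples in Large Depth}\label{appC}

Take a sequence in $\fR_2$ with $\h\to\infty$. Along a subsequence, $(\kappa,b)$ converges to a point with $\kappa=\frac12-7b$ and $0\le b\le\frac1{14}$. Then $\Omega$ converges in $C^2_{\rm loc}(0,\infty)$ to $(k+\kappa k^3+bk^5)^{1/2}$. For this limit,
\[
\Omega(k)-c_0k=k(k-1)(k-2)\Phi(k),\qquad \Phi(k):=\frac{bk^2+3bk+\frac12}{\Omega(k)+c_0k},
\]
and so $F_2(1-m)=m(1-m^2)\big[\Phi(1-m)-\Phi(1+m)\big]$ for $0<m<1$.

We claim that $\Phi'<0$ on $(0,2]$. Apply $k\partial_k\log$ to the numerator and to the denominator. For the numerator the result is at most $(2k^2+3k)/(k^2+3k+7)$. On $(0,1]$, $[1,\frac32]$ and $[\frac32,2]$, this is at most $\frac5{11}$, $\frac{36}{55}$ and $\frac{14}{17}$. For the denominator the result is at least $\frac12$, $\frac34$ and $1$ on the same intervals. Indeed, $k\Omega'\ge\Omega/2$ everywhere, and $\Omega\le c_0k$ on $[1,2]$. Also $k\Omega'\ge\Omega$ for $k\ge\frac32$, since there $\kappa k^2+3bk^4\ge\frac98-\frac9{16}b>1$. This proves the claim. In the limit we thus have $\beta>0$ and $F_2>0$ on $(0,1)$.

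Since $F_2(1)=F_2'(1)=0$, the $C^2$ convergence gives $\beta>0$ and $F_2>0$ on $[k_0,1)$, for any fixed $k_0>0$ and large $\h$. For $0<k\le k_0$ we use $\Omega(2)=2c_0$ and the monotonicity of $\cp$ on $(0,1)$ to get
\[
F_2(k)\ge k\Big(\cp(k_0)-\max_{[1,2]}\Omega'\Big).
\]
This is positive if $k_0$ is small and $\h$ is large, because the limit of $\cp(k_0)$ is at least $k_0^{-1/2}$. Finally, $\Omega'(2)$ stays bounded, so $\Omega'(2)<\sqrt\h$. As the sequence was arbitrary, the hypotheses of Theorem~\ref{thmW}(c) hold on $\fR_2$ for all large $\h$. \qed

\end{document}
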